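\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\renewcommand\S{{\mathcal S}}
\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\En{{\mathcal E}}
\newcommand\G{{\mathcal G}}
\newcommand\T{{\mathcal T}}
\newcommand\F{{\mathcal F}}

\title{Long cycles in restricted permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
We prove that in a uniformly random permutation of length $n$ avoiding a
given monotone pattern of length at least 3, almost all points lie on
cycles of length at least $n/(\log n)^C$. This includes 321-avoiding and
123-avoiding permutations. The proof combines a determinantal identity
for independent transpositions with a resampling of short pieces of
cycles.
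\end{abstract}
\maketitle

\section{Introduction}

A permutation $\pi\in\S_n$ \emph{avoids} a pattern $\sigma$ if no
subsequence of $\pi(1)\pi(2)\cdots\pi(n)$ is order-isomorphic to
$\sigma$. We write $\S_n(\sigma)$ for the set of such permutations. The
patterns $12\cdots k$ and $k\cdots21$ are called \emph{monotone}. For
example, $23147586$ avoids the monotone pattern $321$, and its cycles
are $(1\,2\,3)(4)(5\,7\,8\,6)$.

Avoidance is a property of $\pi$ as a word, and its effect on $\pi$ as a
function is hard to see. Cycles of length one are well understood.
Robertson, Saracino and Zeilberger \cite{RSZ} showed that fixed points
have the same distribution on $\S_n(321)$ and $\S_n(132)$. Elizalde
\cite{Eli1} extended this to fixed points and excedances jointly, and a
bijection was given in \cite{EP}. Asymptotic results on fixed points
appear in \cite{MP,HRS1,HRS2}.

In \cite[Section 7]{Eli2}, Elizalde proposed describing the whole cycle
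structure of pattern-avoiding permutations. Stanley later asked for the
number of $n$-cycles avoiding a pattern of length 3; see \cite{BC,Hua}
for results on pairs of patterns. As far as we know, the literature does
not determine even the exponent of the length of a typical cycle in
$\S_n(321)$.

In this paper we show that this exponent is 1, for every monotone
pattern of length at least 3. The case is a borderline one. A typical
321-avoiding permutation moves each point by about $\sqrt n$ (see
\cite{MP,HRS3}). For Mallows permutations with displacements of order
$W$, Gladkich and Peled \cite{GP} proved that the expected length of the
cycle through a point has order $\min(W^2,n)$, so $W=\sqrt n$ is exactly
the threshold. In that model each image is chosen among about $W$
values. In ours there is a bounded amount of randomness per point, and a
cycle runs into its own past long before it closes.

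We encode permutations by pairs of words, as in \cite{HRS3}. Exchanging
two adjacent letters multiplies the permutation by a transposition, and
a determinant then compares the cycles with a random walk. The identity
behind this comparison is not new: it is close to the BEST theorem, and
to the use of exterior powers by Alon and Kozma \cite{AK} for the
interchange process. Cutting cycles at sparse random points is also a
familiar device in loop models. For long cycles in the interchange
process see \cite{ES,Int}; we use no results from these papers.

\section{Statement of the main theorem}

\begin{theorem}\label{th:main}
Let $\sigma$ be a monotone pattern of length at least $3$, and let
$\kappa>0$. There are constants $C,c>0$ such that the following holds
for all large $n$. If $\pi$ is uniform in $\S_n(\sigma)$, then with
probability at least $1-\exp(-c(\log n)^{3/2})$, all but at most
$n/(\log n)^{\kappa}$ points lie on cycles of $\pi$ of length at least
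$n/(\log n)^{C}$.
\end{theorem}

In particular, at most $(\log n)^C$ cycles cover all but $o(n)$ points.
The error probability is small enough for the conclusion to hold, with
probability tending to 1, in any subset of $\S_n(\sigma)$ of relative
size at least $n^{-O(1)}$. Examples are the 321-avoiding derangements,
and the 321-avoiding permutations with exactly $j$ excedances when
$j=n/2+O(\sqrt{n\log n})$.

Section~\ref{sec:words} gives the encoding. In Section~\ref{sec:moves}
we study an auxiliary walk whose steps are chosen independently.
Section~\ref{sec:windows} shows that any sparse union of long pieces of
cycles contains many short pieces that can be resampled.
Section~\ref{sec:det} contains the determinant. In
Section~\ref{sec:proof} we cut all the arcs of $\pi$ and restore almost
all of them one at a time, showing that no path ever becomes dense and
that few points are ever on closed cycles.

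We fix the following conventions. The pattern has length $d+1$, and
$L=\log n$. Constants $C,c$ do not depend on $n$. A \emph{scale} is a
number between $1$ and $L^{C}$ for some constant $C$, and a \emph{small}
number is the reciprocal of a scale. We write $X\lesssim Y$ if $X\le KY$
for a scale $K$ depending only on $d$, $\kappa$ and the scales fixed
earlier in the same argument. An event holds \emph{with overwhelming
probability} (w.o.p.) if it fails with probability at most $e^{-cL^2}$.
This notion is preserved by intersecting $n^{O(1)}$ events. We omit
integer parts.

\section{Permutations as pairs of words}\label{sec:words}

Call the elements of $[n]$ \emph{sites}. Put $x^*=x$ if $\sigma$ is
decreasing, and $x^*=n+1-x$ if it is increasing. Given words
$a,b\in[d]^n$, read $a$ in the order $1,2,\dots$ and $b$ in the order
$1^*,2^*,\dots$. An occurrence of a letter has \emph{rank} $r$ if it is
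the $r$-th occurrence of that letter to be read. Set $\pi(x)=y$, and
call $x\to y$ an \emph{arc}, if $a_x$ and $b_y$ are the same letter with
the same rank. This defines a partial injection $\pi$.

Every element of $\S_n(\sigma)$ arises in this way, since it is a union
of $d$ monotone subsequences. Moreover
$|\S_n(\sigma)|\ge d^{2n}n^{-C}$ by \cite{Reg}. Hence
Theorem~\ref{th:main} follows from the next statement.

\begin{prop}\label{prop}
Let $a,b$ be independent and uniform in $[d]^n$. There is a small
$\lambda$ such that, with probability at least $1-e^{-cL^{3/2}}$, at
most $n/L^\kappa$ sites lie on cycles of $\pi$ of length at most
$1/\lambda$.
\end{prop}

The pair $(a,b)$ is \emph{regular} if in both words each letter occurs
$|Q|/d+O(L\sqrt{|Q|})$ times in each interval $Q$. This holds w.o.p.\ by
Hoeffding's inequality, and we assume it unless we are resampling
letters. The implied constant may be enlarged a bounded number of times.

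Let $T_i(x)=\pi(x')$, where $x'\ge x$ is the first site with
$a_{x'}=i$. Let $S_i(y)=\pi^{-1}(y')$, where $y'\ge y$ is the first site
with $b_{y'}=i$. We call these maps \emph{moves}, and only use them far
from $1$ and $n$. The moves $T_i$ and $S_i$ are inverse to each other up
to $O(L^2)$. For a composition $u$ of moves, $u^{-1}$ denotes the formal
inverse.

Let $\gamma_i(x)$ be the number of letters $i$ among the first $x$
letters read in $a$, minus the same number for $b$. Then
$\sum_i\gamma_i=0$ and $|\gamma_i|\lesssim\sqrt n$. Regularity gives,
for every composition $u$ of $s$ moves,
\begin{gather}
u(x)-u(y)=\pm(x-y)+O\big((sL)^C(1+\sqrt{|x-y|})\big),\label{iso}\\
T_i(x)^*=x+d\gamma_i(x)+O(L^Cn^{1/4}).\label{disp}
\end{gather}
The sign in (\ref{iso}) is negative only if $\sigma$ is increasing and
$s$ is odd. In particular, each site has at most $(sL)^C$ preimages
under $u$.

Put $H=\gamma_1-\gamma_2$, $F=S_2T_1$ and $F'=T_1S_2$. Up to errors
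$O(L^Cn^{1/4})$,
\begin{equation}\label{FF}
F(x)-x=dH(x),\qquad F'(x)-x=\pm dH(x^*).
\end{equation}
Let $h_0=\sqrt n/L^{\kappa+3}$. A site $x$ is \emph{generic} if
$|H(x)|,|H(x^*)|\ge h_0$ and its distance from $\{0,n/2,n\}$ is at least
$n/L^{\kappa+1}$. The process $H$ is a random walk. From any starting
point it spends expected time $O(h_0\sqrt n)$ in $[-h_0,h_0]$, so by the
Markov property this time has exponential tails on that order. Thus
w.o.p.\ only $O(n/L^{\kappa+1})$ sites are not generic.

Constant factors in this definition will not matter. Up to such factors,
all sites within $n/L^{2\kappa+10}$ of a generic $x$, or of $x^*$, are
generic, and we treat them as such.

Let $w$ be a power of 2 of order $n^{1/4}$. Divide $[n]$ into
consecutive \emph{boxes} of length $w$. Join two boxes if they are
adjacent, or if some letter occurs with the same rank in one of them in
$a$ and in the other in $b$. Let $R_r(B)$ be the union of the boxes at
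distance at most $r$ from $B$ in this \emph{box graph}. By (\ref{iso})
and (\ref{disp}), the moves are close to translations or reflections, so
$|R_r(B)|\le(rL)^Cw$ when $r$ is a scale. A set has \emph{density} at
most $\tau$ on a union of boxes if it has at most $\tau w$ sites in each
of them.

The letter counts in the boxes determine the box graph, and they
determine $H$ up to $O(w)$. We therefore regard genericity of a box as
determined by these counts.

For a power of two $m\le w$, we also divide $[n]$ into \emph{cells} of
length $m$. Given the letter counts in all cells, the arrangements in
the cells of $a$ and $b$ are independent and uniform. Whenever we
condition on these counts, we fix a regular \emph{reference pair} with
the same counts, and mark its moves by ${}^\circ$. For any pair with
these counts and any composition $u$ of $s$ moves,
\begin{equation}\label{ref}
|u(x)-u^\circ(x)|\le (sL)^Cm,
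\end{equation}
and $m$ can be replaced by $\sqrt m$ if the pair is regular.

\section{Random compositions of moves}\label{sec:moves}

For a word $\omega=\omega_1\cdots\omega_s$, let
$T_\omega=T_{\omega_s}\cdots T_{\omega_1}$. The \emph{$\omega$-path}
from $x$ is the sequence $x,T_{\omega_1}(x),\dots,T_\omega(x)$. An orbit
of $\pi$ is the path of its \emph{itinerary} $a_x a_{\pi(x)}\cdots$. In
this section $\omega$ is chosen independently of $(a,b)$.

Our source of randomness is the following \emph{variation}. Take two
letters $i,j$ and two disjoint intervals of length $h\ge n^{0.01}$,
called \emph{flanks}. Condition on everything except the arrangement of
the letters $i,j$ of $a$ on the positions they occupy in the two flanks
together. Let $r$ be the number of letters $i$ in the left flank. If the
conditioning is compatible with a regular pair, then $r$ is
hypergeometric with variance of order $h$. Its mass function satisfies
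\begin{equation}\label{hyp}
p(r)=O(h^{-1/2}),\qquad |p(r+1)-p(r)|=O(h^{-1}).
\end{equation}
Values of $r$ farther than $CL\sqrt h$ from the mean can be ignored.
Every other value is realized by a regular pair, obtained by spreading
the letters evenly.

A composition of moves \emph{passes} at the starting point of each of
its $T$-moves and at the end point of each of its $S$-moves. Let
$\Delta=u(x)-v(y)$, where $u,v$ have at most $s$ moves and $s$ is a
scale. Suppose that, in all these regular pairs, each pass stays on a
fixed side of each flank, at distance at least $h$ from it. Then
$\Delta$ depends only on $r$. Changing $r$ to $r'$ shifts the ranks of
$i$ and $j$ between the flanks by opposite amounts $\pm(r-r')$. So
regularity and (\ref{iso}) give
\begin{equation}\label{var}
\Delta(r)-\Delta(r')=d\nu(r-r')+O\big((sL)^C(1+\sqrt{|r-r'|})\big).
\end{equation}
Here $\nu$ is a sum of signs, one for each pass with letter $i$ or $j$
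between the flanks. If $\nu\ne0$, it follows that
\begin{equation}\label{anti}
\P(|\Delta|\le g)\le C\big(g+(sL)^C\big)/\sqrt h.
\end{equation}

\begin{lemma}\label{lem:return}
Let $s,g$ be scales. W.o.p., for every generic box $B$ and every word
$\omega$ of length at most $s$, the number of $x\in B$ whose
$\omega$-path has two terms within distance $g$ is $\lesssim n^{0.24}$.
\end{lemma}

\begin{proof}
By the bound on preimages, it is enough to bound the number $N$ of
$x\in B$ with $|T_\omega(x)-x|\le g$, for nonempty $\omega$. Condition
on counts in cells of length $m\asymp n^{0.1}$, and let $h=n^{0.09}$.
Discard the $\lesssim n^{-0.01}w$ sites $x$ whose reference path comes
within $20sh$ of the end of a cell. For any other $x$, by (\ref{ref}) we
may assume that $|T^\circ_\omega(x)-x|\le h$.

Group the passes of the reference path into clusters separated by gaps
larger than $10h$. We claim that some cluster misses a letter. Suppose
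not. Let $Y$ be the set of passes near $x$ or the set of passes near
$x^*$, whichever has the larger diameter. Then
$T^\circ_1Y\cup T^\circ_2Y$ lies within distance $\lesssim h$ of one of
these two sets. But by (\ref{disp}) its diameter exceeds that of $Y$ by
at least $ch_0$, a contradiction.

Put flanks around such a cluster, inside its cell, and vary a letter
that occurs in it against one that does not. All the signs in $\nu$
agree. (For increasing $\sigma$, the passes of a cluster occur at times
of the same parity.) Hence (\ref{anti}) applies, and
$\E N\lesssim n^{-0.01}w$.

Rearranging one cell changes $N$ by $\lesssim m$, and $\lesssim w/m$
cells matter. By the bounded differences inequality \cite{McD},
$N\le \E N+n^{0.24}$ except with probability $\exp(-n^{0.1})$. This
allows a union bound over all $\omega$.
\end{proof}

For a function $f$ on sites and a set $R$, define
\begin{gather*}
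V_f(R)=\min_\mu\sum_{x\in R}(f(x)-\mu)^2,\\
\En_f(R)=\sum_{x\in R}\big((f(x+1)-f(x))^2+(f(\pi(x))-f(x))^2\big).
\end{gather*}

\begin{lemma}\label{lem:poincare}
There is a scale $K$ such that w.o.p., for every generic box $B$ and
every $f$ with values in $[0,1]$,
$$V_f(R_1(B))\le K\,\En_f(R_K(B))+n^{-10}.$$
\end{lemma}

\begin{proof}
Write $\En=\En_f(R_K(B))$, where $K$ is chosen last. A move consists of
$O(L^2)$ unit steps and one arc. So for a composition $u$ of
$\lesssim1$ moves and a shift $|e|\lesssim1$,
\begin{equation}\label{transport}
\sum_{x\text{ near }B}(f(u(x)+e)-f(x))^2\lesssim\En.
\end{equation}
It is therefore enough to bound $V_f(Y_0)$ for an interval $Y_0$ of
length $10w$ around a generic site $x_0$.

Condition on $b$, and on $a$ outside the interval of radius $n^{0.51}$
around $x_0$. This determines all passes below up to $O(n^{0.26})$.
Consider the conjugated commutators
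$$u_i=F^{-ij_0}\,(F'^{-1}F^{-1}F'F)\,F^{ij_0},$$
where the scale $j_0$ is large enough that different commutators act at
distance at least $\sqrt n$ from each other. By (\ref{iso}), each $u_i$
displaces points near $x_0$ by $\lesssim w$, with a bound independent of
$i$ as long as $i$ is a scale.

Let $z=F^{ij_0}(x_0)$, and let $D,D'$ be the displacements of $F,F'$
near $z$. Up to negligible errors, the passes of $u_i$ come in equal
pairs, except for four passes at $z$, $z+D$, $z+D'$ and $z+D+D'$. By
(\ref{FF}), the largest of these four points is at distance at least
$ch_0$ from the other three. Put flanks of length $c'h_0$ around it,
avoiding all passes, and vary the letters $1,2$. For this
\emph{$i$-th variation}, $u_i$ contributes an odd number to $\nu$. The
later $u_{i'}$ contribute even numbers, and the earlier ones are not
affected at all.

Let $q=3\log_2n$. Take $w_1$, with $w\le w_1\lesssim w$, larger than ten
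times the displacement of any product of $q$ of the $u_i$. Let $Y_j$ be
$Y_0$ extended by $jw_1$ on both sides, for $j\le L^2$. Choose, in this
order, large scales $w/s_0$, $N\ge q+20w_1/s_0$, $w/s_1$ and $g$. We may
assume that $s_0$ divides $w$ and $w_1$.

A \emph{trial} consists of $N$ consecutive $u_i$. Let $u$ be the ordered
product of a uniformly random subset of its first $q$ elements. Let $U$
be uniform in $[0,g)$, and let $M(x,\cdot)$ be the law of $u(x)+U$. We
claim that, given the earlier trials, for $x\in Y_{L^2}$ and
$0\le e\le s_0$,
\begin{equation}\label{HS}
\E\|M(x+e,\cdot)-M(x,\cdot)\|_2^2\le
\frac1w\Big(\frac{K_0s_0}{w}+\frac{K_1}{\sqrt g}\Big),
\end{equation}
where the scale $K_0$ does not depend on $s_0$, and $K_1$ does not
depend on $g$.

To prove this, let $u'$ be an independent copy of $u$, and let
$\phi(y)=(g-|y|)_+/g^2$. The squared norm is a sum of two averages of
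expressions of the form $\phi(u(x)-u'(x))-\phi(u(x)-u'(x\pm e))$. Equal
subsets contribute $O(n^{-3})$. Otherwise use the $i$-th variation, for
an $i$ in exactly one of the subsets. Both arguments of $\phi$ then
satisfy (\ref{var}) with the same odd $\nu$. For each of them,
$$\sum_r\phi(\Delta(r))=\frac1{d|\nu|}+O\big((sL)^C/\sqrt g\big),$$
unless $\Delta$ is near zero only for values of $r$ that we ignore. The
nonzero terms of both sums lie in one interval of length $O(s_0)$, on
which $p(r)$ varies by $O(s_0/h_0)$ by (\ref{hyp}). This proves
(\ref{HS}).

Let $\epsilon$ be a sufficiently small constant. By Markov's inequality
and (\ref{anti}), a trial has both of the following properties with
conditional probability at least $1/2$:
$$\sum_{x\in Y_{L^2}}\frac1{s_0}\sum_{e<s_0}
\|M(x+e,\cdot)-M(x,\cdot)\|_2^2\le\epsilon,$$
and the points $u_i(x_0)$ are pairwise at least $s_1$ apart. W.o.p.\ one
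of $L^2$ trials succeeds. In that trial two of the points $u_i(x_0)$ are
within $s_0/10$. So some $v=u_{i'}^{-1}u_i$ moves every point of
$Y_{L^2}$ to the right by an amount between $s_1/2$ and $s_0/5$.

Divide $Y_j$ into intervals $Q$ of length $s_0$. By (\ref{transport}),
$\sum(Mf-f)^2\lesssim\En$. The difference $M(x+e,\cdot)-M(x,\cdot)$ has
total mass zero, and it is supported in $Y_{j+1}$ for $x\in Y_j$. Hence
$$\sum_QV_f(Q)\le K_2\En+3\epsilon V_f(Y_{j+1})$$
for a scale $K_2$. If $Q$ is to the left of $Q'$, a power $v^l$ with
$l\lesssim1$ sends the middle third of $Q$ well inside $Q'$. For $g$
large, (\ref{iso}) shows that $x\mapsto v^l(x)+U$ gives each site total
weight at most 2. So the means of $f$ satisfy
$$s_0(f_Q-f_{Q'})^2\le C\big(V_f(Q)+V_f(Q')\big)+K_2\En,$$
with $C$ absolute. Averaging over $Q,Q'$ gives
$V_f(Y_j)\le K_3\En+\frac12V_f(Y_{j+1})$. Iterating this $L^2$ times
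proves the lemma.
\end{proof}

\begin{lemma}\label{lem:spread}
There is a scale $t_0$ such that w.o.p., for every generic $x$, every
$y$, and a uniformly random word $\omega$ of any given length between
$t_0$ and $2t_0$, we have $\P(T_\omega(x)=y)\lesssim1/w$.
\end{lemma}

\begin{proof}
Let $Q$ be the Markov chain $x\mapsto\pi(x+U)$, with $U$ uniform in
$[-g,g]$. It is doubly stochastic in the region we use. Since the
averaging intervals of nearby sites overlap,
$\langle f,(1-Q)f\rangle\ge c\,\En_f$ with $c$ independent of $g$.

Sum Lemma~\ref{lem:poincare} over boxes. For a probability vector $f$
supported on generic boxes we get
$$\|f\|_2^2\le K\langle f,(1-Q)f\rangle+2/w,$$
with $K$ independent of $g$. One step of the lazy chain $(1+Q)/2$, or of
its adjoint, lowers $\|f\|_2^2$ by at least
$\frac12\langle f,(1-Q)f\rangle$. So there is a scale $t_0$, independent
of $g$, such that the $2t_0$-step probabilities of the lazy chain are
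$O(1/w)$. Hence $Q^{t_0}(x,y)=O(\sqrt{t_0}/w)$.

Now take $g=(t_0L)^3$. At each step each letter is chosen with
probability at least $(1-1/t_0)/d$. The chain stays within $\lesssim1$
of the path of the word chosen. This proves the bound for length $t_0$.
For longer words, condition on a prefix.
\end{proof}

From now on $t_0$ is fixed. We choose reference pairs that satisfy
Lemmas~\ref{lem:return} and~\ref{lem:spread}. This is possible w.o.p.,
since $(a,b)$ itself qualifies.

\section{Clean windows}\label{sec:windows}

We now turn to true orbits. A set \emph{separates} a pair of sites if it
contains exactly one of them. An adjacent pair $\{x,x+1\}$ is
\emph{mixed} if $a_x\ne a_{x+1}$ or $b_x\ne b_{x+1}$.

\begin{lemma}\label{lem:typical}
Let $\delta$ be small. W.o.p.\ the following hold for every generic box
$B$.
\begin{enumerate}
\item[(a)] Given scales $t,g$, for all but $\delta w$ sites $x\in B$ the
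points $x,\pi(x),\dots,\pi^t(x)$ are pairwise more than $g$ apart.
\item[(b)] Given a scale $u$, there is a scale $t$ such that for all but
$\delta w$ sites $x\in B$, the points $\pi^{2j}(x)$, $j\le t$, include
one above $x+u\sqrt n$ and one below $x-u\sqrt n$.
\item[(c)] There are a scale $K$ and at most $\delta w$ exceptional
adjacent pairs starting in $B$ with the following property. If a set
separates $N$ of the other adjacent pairs starting in $B$, then it
separates at least $N/K$ arcs or mixed pairs in $R_K(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on counts in cells whose length $m$ is a sufficiently large
scale. Each cell affects each of the counts considered below by
$\lesssim1$. By bounded differences, it suffices to bound conditional
expectations.

Suppose that the terms of the reference $\omega$-path from $x$ are
farther apart than a large enough scale. By (\ref{ref}), an orbit with
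itinerary $\omega$ then uses a new cell at each step. So this itinerary
has probability $(1+O(|\omega|L/\sqrt m))d^{-|\omega|}$. Together with
Lemma~\ref{lem:return}, this proves (a). It also reduces (b) to the path
of a uniformly random word. By (\ref{disp}), the even terms of that path
form, up to errors $\lesssim w$, a random walk with mean zero, steps
$\lesssim\sqrt n$ and variance $\gtrsim n$. This gives (b).

For (c), the \emph{children} of a non-mixed pair $\{x,x+1\}$ are the
adjacent pairs between $\pi(x)$ and $\pi(x+1)$. A \emph{lineage} is a
sequence of non-mixed pairs, each a child of the previous one. Call a
pair exceptional if it starts a lineage with $s=C\log(2/\delta)$ steps.

The sites $\pi(x),\pi(x+1)$ are consecutive occurrences of a letter in
$b$. If the letters there were independent, the expected number of
non-mixed children would be
$$\frac1d\Big(\frac1d+\sum_{j\ge1}\Big(1-\frac1d\Big)^j\frac1d\Big)
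=\frac1d.$$
Discard those $x$ for which some reference path of length at most $s$
has two terms within $3m$, or comes within $m^{0.6}$ of the end of a
cell. Since $d^s$ is a scale, there are at most $\delta w/4$ such $x$
when $m$ is large. For the other $x$, each generation uses new cells of
$a$ and $b$, and involves $O(L^2)$ letters. The gaps between the
occurrences of a letter in a cell are exchangeable, so the displayed
value is correct up to a factor $1+o(1)$. Hence the pair is exceptional
with probability at most $(2/3)^s\le\delta/4$.

If a set separates a non-mixed pair but neither of its two arcs, then it
separates a child. So a separated pair that is not exceptional leads to
a separated arc or mixed pair within $s$ generations. By (\ref{iso}),
each of these is reached from at most $d^s(sL)^C$ pairs.
\end{proof}

Give each adjacent pair two independent uniform labels in $[0,1]$, one
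for each word. A pair inside a box is an \emph{$a$-switch} if its
letters in $a$ differ and its $a$-label is smaller than those of the two
neighbouring pairs. Define $b$-switches in the same way. Given a small
$\epsilon\le1/10$, call a $b$-label \emph{low} if it is less than
$\epsilon$. A $b$-switch is \emph{early} if its label is low and the two
neighbouring labels are not.

For the rest of the paper, cells have length $m\asymp(t_0L)^4$. A
\emph{window} is a piece of orbit $x_0,x_1,\dots,x_{t_0}$. It is
\emph{marked} if $\{x_{t_0},x_{t_0}+1\}$ is an early switch. It is
\emph{$Z$-clean} if its sites are distinct elements of $Z$, each at
distance more than $3m$ from every other site of $Z$.

\begin{lemma}\label{lem:clean}
Given $\epsilon$, there is a scale $K$ such that for every small $\eta$
the following holds w.o.p. Let $B$ be a generic box. Let $Z$ have
density at most $1/K$ on $R_K(B)$, satisfy $|Z\cap B|\ge\eta w$, and
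separate at most $\eta w/K$ arcs in $R_K(B)$. Then for some $r\le K$,
the set $R_r(B)$ contains at least $|Z\cap R_r(B)|/K$ marked $Z$-clean
windows.
\end{lemma}

\begin{proof}
Condition on the cell counts. Fix a scale $g$ much larger than the error
in (\ref{ref}) for $t_0+1$ moves. We will choose scales $g_1$, $1/\rho$,
$t$ and $K$, in this order. In this proof, $\lesssim$ does not depend on
$\rho$, $t$, $K$ or $\eta$.

Write $R_r=R_r(B)$. There is an $r\le20tL$ with
$|Z\cap R_{r+10t}|\le2z$, where $z=|Z\cap R_r|$. Cut the orbits of
length at least $t$ into \emph{segments} of lengths between $t$ and
$2t$. Let $\T$ be the family of segments that lie in $Z$ and meet
$R_{r+t}$, and let $Z'$ be their union. Then $|\T|\le2z/t$.

By the hypothesis on arcs and Lemma~\ref{lem:typical}(a), for $K$ large
at most $z/t$ sites of $Z\cap R_{r+t}$ lie outside $Z'$. Likewise, at
most $z/t$ sites lie on segments of $\T$ that have two sites within
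$3m$.

\smallskip
\emph{Step 1: there are many chances to leave $Z'$.} A letter $i$ is
\emph{available} at $y\in Z'$ if $a_{y'}=i$ for some $y'$ in the cell of
$y$ such that $y$ is the only site of $Z'$ in the closed interval
between $y$ and $y'$. Let $q(y)$ be the proportion of words of length
$t_0+1$ such that
\begin{enumerate}
\item[(i)] the first letter is available at $y$;
\item[(ii)] after its start, the reference path from $y$ stays at
distance more than $g$ from $Z'$;
\item[(iii)] the terms of this path are pairwise more than $g$ apart.
\end{enumerate}
Set $q(y)=0$ if $y\notin R_{r+t/4}$, or if $y$ is among the last $t_0+1$
sites of its segment. We claim that $\sum_yq(y)\gtrsim z$.

Start the reference path $y_0,\dots,y_{2t_0}$ of a random word at
$y_0\in Z'\cap R_r$. Let $\mu_s$ be the distance from
$\{y_s,\dots,y_{2t_0}\}$ to $Z'$, so $\mu_0=0$. Since $Z'$ is sparse,
Lemma~\ref{lem:spread} gives $\mu_{t_0}\ge g_1$ with probability at
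least $1/2$. In that case take the first $s<t_0$ with
$\sqrt{\mu_{s+1}}\ge\sqrt{\mu_s}+\sqrt{g_1}/t_0$. Then $y_s$ is at
distance $\mu_s\le g_1$ from a site of $Z'$.

In the cell of that site, the next letter of the word is available at
some $y\in Z'$: take the site of $Z'$ closest to an occurrence of the
letter. Apply the next $t_0+1$ letters to $y$ instead of $y_s$. By
(\ref{iso}), the two paths stay within $(\sqrt{\mu_s+m}+(t_0L)^C)^2$ of
each other. This is less than $\mu_{s+1}-g$ if $g_1$ is large, so (i)
and (ii) hold.

For each fixed $s$, these $t_0+1$ letters are independent of $y_s$. Sum
over $s$ and $y_0$. By the bound on preimages, each $y$ is counted
$\lesssim1$ times. By Lemma~\ref{lem:return}, imposing (iii) has a
negligible effect. The ends of segments cost $O(t_0z/t)$. This proves
the claim.

\smallskip
\emph{Step 2: the chances are taken.} Specify a family of segments by
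starting points and lengths, together with a subfamily $\F$. Explore the
segments outside $\F$ and then those in $\F$, one arc at a time. On
leaving a site, reveal its letter in $a$ and the counts of all letters
of $a$ to its left. On arriving at a site $x$, also reveal whether
$\{x,x+1\}$ is an early switch.

Say that the attempt at a site $y$ of a segment of $\F$ \emph{succeeds}
if the next $t_0+1$ sites form a marked window at distance more than
$3m$ from all sites explored up to $y$. Let $p(y)$ be the conditional
probability of success. We only make attempts at sites of $R_{r+t/4}$
that are not among the last $t_0+1$ of their segment.

If the family turns out to be $\T$, then $p(y)\ge c\epsilon q(y)/m$.
Indeed, the letters of $a$ are uniformly arranged in each gap between
explored sites of a cell. So an available letter is at $y$ with
probability at least $1/m$. By (ii), (iii) and (\ref{ref}), the
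following steps use new cells, so the rest of the word has probability
at least $cd^{-t_0}$. The last site is in a new cell of $b$, where the
gaps between equal letters are exchangeable. It is therefore the left
site of an early switch with probability at least $c\epsilon$.

Let $N(\F)$ be the number of successes. Split the attempts into residue
classes modulo $t_0+2$. Along each class, the exponential of
$\sum(p(y)/2-1_{\text{success}})$ is a supermartingale. There are at
most $(4tn)^j$ specifications with $j$ segments. By Markov's inequality
and a union bound, w.o.p.\ every $\T$ as above and every $\F\subseteq\T$
satisfy
\begin{equation}\label{succ}
N(\F)\ge\frac{c\epsilon}{m}\sum_{y\text{ on }\F}q(y)-Ct_0L^2|\T|.
\end{equation}

\smallskip
\emph{Step 3: thinning.} Let $N$ be the number of marked $Z'$-clean
windows in $R_{r+t/2}$. Put each segment of $\T$ in $\F$ independently
with probability $\rho$. A window counted by $N(\F)$ is $Z'$-clean, or
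lies on a segment with two close sites, or is close to another segment.
In the last case that segment must also be in $\F$. Taking expectations
in (\ref{succ}) gives, for a scale $K_1\lesssim1$,
$$\rho(N+z/t)+2\rho^2z\ge\rho z/K_1-Ct_0L^2z/t.$$
With $\rho=1/(8K_1)$ and $t$ large, we get $N\ge z/(2K_1)$. At most
$Cmt_0z/t$ of these windows are spoiled by sites of $Z\setminus Z'$. The
lemma follows, with radius $r+t$.
\end{proof}

Next we introduce cuts. Suppose that the sites are \emph{pinned}
independently of each other and of everything else, not necessarily with
equal probabilities. Delete the arcs leaving pinned sites. The
components of what remains are \emph{strands}, and the strands that are
cycles are \emph{loops}. Let $X$ be the union of the loops. When we
specify a window or a piece of a strand, we include its letters.

Put $k=L^{3/2}$. Fix a union $\Omega$ of boxes. Let $A_\tau$ be the
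event that each strand has density at most $\tau$ on $\Omega$. The next
lemma also holds if $A_\tau$ requires in addition that $X$ has density
at most $\tau$ on $\Omega$.

\begin{lemma}\label{lem:resample}
There is a scale $K$ such that the following holds w.o.p.\ for the cell
counts, with probabilities conditional on them. Let $W_1,\dots,W_k$ be
possible windows, with all their sites in distinct generic cells. Let
$\Gamma$ be a set of possible arcs that use none of the cells of $a$ or
$b$ used by the arcs of the $W_i$. Then
$$\P(W_1,\dots,W_k,\ \Gamma,\ A_\tau)\le
\P(\Gamma,\ A_{K\tau})\prod_i\P(W_i).$$
Moreover, the sum of $\P(W)$ over such windows with given first and last
sites is at most $K/w$.
\end{lemma}

\begin{proof}
The windows depend on $2kt_0$ cells, and $\Gamma$ depends only on the
other cells and the pins. Replace $A_\tau$ by the event that $A_\tau$
holds for some arrangement of these $2kt_0$ cells. Then the probability
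factors.

Rearranging these cells changes at most $2kt_0m$ arcs. So each new
strand is covered by $\lesssim1$ old ones, and so is the union of all
new loops. Hence the new event implies $A_{K\tau}$.

For the last assertion, an orbit uses distinct cells and has a given
itinerary with probability at most $2d^{-t_0}$. Now use (\ref{ref}) and
Lemma~\ref{lem:spread} for the reference pair.
\end{proof}

\section{Switches and a determinant}\label{sec:det}

Exchanging the two letters of a switch preserves their ranks, so it
composes $\pi$ with a transposition. Switches in the same word are
disjoint. Let $\G$ record the labels, and the words up to these
exchanges. Given $\G$, the states of the switches are independent fair
bits. Note that $\G$ determines the box counts.

The \emph{switch graph} joins $x$ to $y$ if $\P(\pi(x)=y\mid\G)>0$. This
probability is then at least $1/4$, and the graph has bounded degree.

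\begin{lemma}\label{lem:cheeger}
For each small $\delta$ there is a scale $K$ such that the following
holds w.o.p.\ for all generic boxes $B$. If a set $Y$ and its complement
both have at least $\delta w$ sites in $R_1(B)$, then $Y$ separates at
least $w/K$ edges of the switch graph in $R_K(B)$.
\end{lemma}

\begin{proof}
The two sites of a switch have a common neighbour in the switch graph.
So it suffices to count separated arcs and switches. By
Lemmas~\ref{lem:poincare} and~\ref{lem:typical}(c), there is a scale
$K_1$ such that $Y$ separates at least $w/K_1$ arcs or mixed pairs in
$R=R_{K_1}(B)$.

Put $\theta=w/(LK_1)$. Choose $\epsilon$ so that w.o.p.\ at most
$\theta$ pairs of $R$ have a low label or are next to one. Let $K_2$ be
the scale of Lemma~\ref{lem:clean} for this $\epsilon$, and let
$R^+=R_{K_1+K_2}(B)$. Condition on the words and on which labels are
low. Call a set \emph{closed} if it separates at most $\beta w$ arcs and
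early switches in $R^+$, where the small number $\beta$ is chosen below.
We may assume that $Y$ is closed.

We first approximate all closed sets by a few. Given closed sets
$Y_1,\dots,Y_j$, consider the atoms of the partition of $R^+$ that they
generate. Call an atom large if it has at least $w/(2K_2)$ sites. There
are at most $M=2K_2|R^+|/w$ large atoms. The other atoms can be grouped
into at most $M+1$ sets $Z$, each with at most $w/K_2$ sites.

Each such $Z$ separates at most $j\beta w$ arcs and early switches.
Every marked $Z$-clean window gives a different separated early switch.
So by Lemma~\ref{lem:clean}, if $j\beta$ is small enough, the atoms that
are not large cover at most $\theta/2$ sites of $R$.

Suppose that some closed set differs, on $R$, from every union of large
atoms in more than $\theta$ sites. Then it splits a large atom into two
parts, each with at least $\theta/(2M)$ sites in $R$. Taking it as
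$Y_{j+1}$ lowers $\sum|\text{atom}\cap R|^2$ by at least
$\theta^2/(2M^2)$. This can happen at most $2M^2|R|^2/\theta^2$ times.
That number is a scale, and we choose $\beta$ small enough for it. We
obtain at most $2^M$ sets such that every closed set agrees with one of
them on all but $\theta$ sites of $R$.

Now reveal the labels. A mixed pair that is inside a box, and neither
has a low label nor is next to one, is a switch with probability at
least $1/3$. These events are independent for pairs at distance at least
3. So, except with probability $2^M\exp(-cw/K_1)$, each of our sets that
separates $w/(2K_1)$ mixed pairs in $R$ separates $cw/K_1$ switches
there. Since $\theta=o(w/K_1)$, the same is true of $Y$, with a smaller
constant.
\end{proof}

The next lemma is what allows us to ignore the interaction of a strand
with its own past.

\begin{lemma}\label{lem:det}
Let $\Pi$ be a product of independent random matrices. Suppose that each
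factor is a fixed partial permutation matrix, or a fixed transposition
applied with some probability, or diagonal with independent entries in
$\{0,1\}$. Let $P=\E\Pi$, and suppose that with positive probability
$\Pi$ has no cycles. Then $G=(1-P)^{-1}$ exists, and
$$\P(x\text{ is on the forward orbit of }y\mid\Pi\text{ has no cycles})
\le G(y,x).$$
\end{lemma}

\begin{proof}
Changing one random bit changes $\Pi$ by a matrix of rank at most one.
So each minor of $1-\Pi$ is affine in each bit, and its expectation is
the corresponding minor of $1-P$.

The determinant of $1-\Pi$ is $1$ if $\Pi$ has no cycles and $0$
otherwise. The adjugate of $1-\Pi$ is the limit of
$\det(1-z\Pi)\sum_sz^s\Pi^s$ as $z\uparrow1$. It has nonnegative
entries, and it equals $\sum_s\Pi^s$ when there are no cycles. Take
expectations and divide.
\end{proof}

Let $I$ be an interval containing a generic site, with $|I|/n$ small and
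less than $L^{-2\kappa-10}$. Let $J_r$ be the union of the sets $R_r(B)$
over the boxes $B$ that meet $I\cup I^*$. Suppose that each site is
pinned with probability at least $\lambda$.

\begin{lemma}\label{lem:heavy}
Given a small $\delta\le1/10$ and a scale $K_0$, there is a scale $K$,
not depending on $|I|$ or $\lambda$, such that the following holds
w.o.p.\ for $\G$. Let $R=R_r(B)$, where $B\subseteq J_0$ and $r\le K_0$,
and let
\begin{equation}\label{vbig}
\frac vw\ge K\Big(\frac1w+\frac{|I|}n+\frac1{\lambda|I|}\Big).
\end{equation}
Call $y\in R$ \emph{heavy} if the part of its strand starting at $y$ has
at least $v$ sites in $R$. Let $\gamma(y)$ be that part, stopped at the
$v$-th such site. Then, given $\G$, the expected number of $k$-tuples of
heavy sites for which $X\cup\gamma(y_1)\cup\dots\cup\gamma(y_k)$ has
density at most $1/K$ on $J_K$ is at most $(14\delta|R|)^k$.
\end{lemma}

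\begin{proof}
Condition on $\G$, on all the loops, and on the paths
$\gamma(y_1),\dots,\gamma(y_j)$ for some $j<k$. Let $\Gamma$ be the
union of these loops and paths, and suppose that it has density at most
$1/K$ on $J_K$. By induction on $j$, it suffices to show that the
expected number of heavy sites is at most $14\delta|R|$.

Fix the switches and pins used by $\Gamma$, delete the arcs of the
loops, and let all other bits be independent. This gives a matrix $\Pi$
as in Lemma~\ref{lem:det}. What remains of our conditioning is exactly
that $\Pi$ has no cycles.

Let $D(f)=\langle f,(1-P)f\rangle$. This form is positive definite,
because $\|P\|\le1$ and $1-P$ is invertible. We have
$$2\langle f,(1-\Pi)f\rangle=\sum_{\text{arcs }x\to y}(f(x)-f(y))^2
+\sum_{\text{no arc leaves }x}f(x)^2
+\sum_{\text{no arc enters }y}f(y)^2.$$
Call an edge of the switch graph \emph{intact} if neither end is within
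distance 1 of $\Gamma$. Taking expectations gives
\begin{equation}\label{form}
D(f)\ge c\sum_{\text{intact }xy}(f(x)-f(y))^2
+c\lambda\sum_{x\notin\Gamma}f(x)^2.
\end{equation}

Suppose that $D(f)\le1$, and let $\mu(B')$ be a median of $f$ on the box
$B'$. For $K$ large, at least half of the edges given by
Lemma~\ref{lem:cheeger} are intact, for all the boxes used below. Apply
that lemma to the level sets of $f$, integrate over the level, and use
Cauchy--Schwarz. Together with (\ref{form}), this gives
\begin{equation}\label{med}
\sum_{B'\sim B''}(\mu(B')-\mu(B''))^2\lesssim\frac1w,\qquad
\sum_{B'}\mu(B')^2\lesssim\frac1{\lambda w}.
\end{equation}
It also shows that $|f-\mu(B')|\lesssim w^{-1/2}$ on all but $2\delta w$
sites of each box $B'$.

Take $x_0\in B\cap(I\cup I^*)$. By (\ref{FF}), iterating $F$ or $F^{-1}$
gives a monotone sequence $x_0,\dots,x_l$ in $I$ or in $I^*$, with
spacing at least $h_0$ and
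$|I|/\sqrt n\lesssim l\lesssim|I|/\sqrt n$. Let $\xi$ be uniform in
$[0,1]$, and let $B_i$ be the box containing $x_i+\xi\min(iw,h_0/2)$. By
(\ref{iso}), the distance from $B_i$ to $B_{i+1}$ in the box graph is
$\lesssim1$.

The box $B_i$ takes any one value with probability
$\lesssim1/(i+1)+w/\sqrt n$, and different $i$ give different boxes. So
Cauchy--Schwarz and the first bound in (\ref{med}) give, for every $i$,
$$(\mu(B)-\E\mu(B_i))^2\lesssim
\frac1w\sum_{i'\le l}\Big(\frac1{i'+1}+\frac w{\sqrt n}\Big)
\lesssim\frac1w+\frac{|I|}n.$$
Now choose $i$ uniformly in $[l/2,l]$. Then $B_i$ takes any one value
with probability $\lesssim w/|I|$, and the second bound in (\ref{med})
gives $\E\mu(B_i)^2\lesssim1/(\lambda|I|)$. We conclude that
$f^2\le\zeta$ on all but $2\delta|R|$ sites of $R$, where
$$\zeta\lesssim\frac1w+\frac{|I|}n+\frac1{\lambda|I|}.$$

By the minimax theorem, there is a function $\varphi:R\to[0,1]$ with
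$\sum\varphi\ge(1-2\delta)|R|$ such that
$\langle\varphi,f\rangle^2\le\zeta|R|^2D(f)$ for all $f$. For
$f=G\varphi$ we have $D(f)=\langle\varphi,f\rangle$. Hence
$\langle\varphi,G\varphi\rangle\le\zeta|R|^2$.

Let $E=\{x\in R:\varphi(x)<1/2\}$, so that $|E|\le4\delta|R|$. At most
$5\delta|R|$ heavy sites lie in $E\cup X$. Each site of $R$ lies on at
most $v$ of the paths $\gamma(y)$, so at most $2|E|$ of these paths have
$v/2$ sites in $E$. Any other heavy $y$ lies outside $E\cup X$ and
reaches $v/2$ sites of $R\setminus E$. By Lemma~\ref{lem:det}, the
expected number of such $y$ is at most
$8\langle\varphi,G\varphi\rangle/v$. By (\ref{vbig}), this is at most
$\delta|R|$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Let $K_0$ be the scale of Lemma~\ref{lem:clean} for $\epsilon=1/10$. In
this section an event is \emph{negligible} if its probability is at most
$e^{-cL^{3/2}}$. We first show that if every strand is sparse, then so
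is the union of all the loops.

\begin{lemma}\label{lem:loops}
There is a scale $K$ such that for every small $\tau$ the following
event is negligible: for some generic box $B$, each strand has density
at most $\tau$ on $R_{K_0}(B)$, but $|X\cap B|>K\tau w$.
\end{lemma}

\begin{proof}
We may assume that $\tau\le1/K$. Keep each loop independently with
probability $1/(2K_0)$. By Chebyshev's inequality, for $K$ large some
outcome $Z$ has density at most $1/K_0$ on $R=R_{K_0}(B)$, and satisfies
$|Z\cap B|\ge K\tau w/(4K_0)$. By Lemma~\ref{lem:clean}, $R$ contains at
least $N=K\tau w/(4K_0^2)$ windows that are $Z$-clean. Each loop carries
at most $\tau|R|$ of them. So there are at least $(N/2)^k$ ordered
$k$-tuples of these windows on distinct loops.

We bound the expected number of such tuples. Let the $i$-th window go
from $x_i$ to $y_i$, and let $\Gamma$ consist of the remaining arcs of
the $k$ loops. By Lemma~\ref{lem:resample}, with its scale $K_1$, the
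expectation is at most
$$\Big(\frac{K_1}w\Big)^k\sum_{x_i,y_i\in R}
\P(\text{each }y_i\text{ is on the strand of }x_i,\ A_{K_1\tau})
\le\Big(\frac{K_1^2\tau|R|^2}{w}\Big)^k.$$
For $K$ large this is at most $2^{-k}(N/2)^k$. Markov's inequality
finishes the proof.
\end{proof}

We now show that sparse strands are in fact much sparser.

\begin{lemma}\label{lem:improve}
There is a scale $K$ with the following property. Let $\tau$ be small,
let $|I|/n$ be sufficiently small, and let $\lambda|I|$ be a
sufficiently large scale. Then the following event is negligible: each
strand, and also $X$, has density at most $1/K$ on $J_K$, but some
strand has more than $\tau w$ sites in a box $B\subseteq J_0$.
\end{lemma}

\begin{proof}
Such a strand $Z$ separates at most two arcs. Lemma~\ref{lem:clean}
gives $r\le K_0$ such that $R=R_r(B)$ contains $z/K_0$ windows that are
$Z$-clean, where $z=|Z\cap R|\ge\tau w$. We may fix $B$, $r$ and $z$.
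Put $v=z/(4kK_0)$.

Order the windows along $Z$, and split them into $2k+1$ consecutive
groups of equal size. Choose one window from each odd-numbered group.
This gives at least $v^k$ sequences $W_1,\Gamma_1,\dots,W_k,\Gamma_k$.
Here $W_i$ is a clean window ending at some $y_i\in R$, and $\Gamma_i$
is the piece of $Z$ from $y_i$ to the start of the next chosen window.
Each $\Gamma_i$ ends in $R$ and has between $v$ and $z$ sites in $R$.

Apply Lemma~\ref{lem:resample} with $\Omega=J_K$, and let $K_1$ be its
scale. The start of $W_1$ can be chosen in $|R|$ ways. The start of each
later window is the end of the previous $\Gamma_i$. In any
configuration, a given $y_i$ is the start of at most $z$ possible pieces
$\Gamma_i$, and of none unless it is heavy. So the expected number of
sequences is at most
$$|R|\Big(\frac{K_1z}w\Big)^k\,
\E\big[\#\{\text{$k$-tuples of heavy sites}\};\,A_{K_1/K}\big].$$

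Choose the small number $\delta$ so that
$15\delta|R|K_1/w\le1/(8kK_0)$. It does not depend on $\tau$. On
$A_{K_1/K}$, the union of $X$ and any $k$ strands has density at most
$(k+1)K_1/K$ on $J_K$. Choose $K$ so large that Lemma~\ref{lem:heavy}
applies to this density. Finally, (\ref{vbig}) holds if $|I|/n$ is small
and $\lambda|I|$ is large in terms of $\tau$.

Lemma~\ref{lem:heavy} fails with probability at most
$e^{-cL^2}\le\delta^k$. So the expectation displayed above is at most
$$|R|\big(15\delta|R|K_1z/w\big)^k\le n\,2^{-k}v^k.$$
Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $K\ge L^{\kappa+1}$ be at least as large as the scales in
Lemmas~\ref{lem:loops} and~\ref{lem:improve}. Every site of $J_{K+K_0}$
is within distance $\lesssim\sqrt n$ of $I\cup I^*$. By
Lemma~\ref{lem:typical}(b), there is a scale $t$, not depending on
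$|I|$, such that in each box of $J_{K+K_0}$ all but $w/(2K^2)$ sites
reach $J_0$ within $t$ steps of $\pi$.

A strand follows $\pi$ for $t$ steps from all but its last $t$ sites. So
a strand of density at most $2\tau$ on $J_0$ has density at most
$$\frac1{2K^2}+(tL)^C\tau+\frac tw$$
on $J_{K+K_0}$. Fix a small $\tau$ that makes this at most $1/K^2$. Then
fix $|I|$ and $\lambda$ as Lemma~\ref{lem:improve} requires for this
$\tau$. Thus $\lambda=L^C/n$ for some constant $C$.

At stage $j$, for $0\le j\le n$, pin all sites larger than $j$, and pin
each of the others with probability $\lambda$, using the same coins at
all stages. Exclude the negligible events of the two lemmas, for all
stages and all intervals $I$ of the chosen length that contain a generic
site. We claim that at every stage, every strand has density at most
$\tau$ on $J_0$.

At stage 0 the strands are single sites. Each later stage restores at
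most one arc, and so merges at most two strands. By induction, all
strands then have density at most $2\tau$ on $J_0$, and hence at most
$1/K^2$ on $J_{K+K_0}$. By Lemma~\ref{lem:loops}, $X$ has density at
most $1/K$ on $J_K$. By Lemma~\ref{lem:improve}, all strands have
density at most $\tau$ on $J_0$, which proves the claim.

In particular, at stage $n$ the set $X$ has density at most
$L^{-\kappa-1}$ on every box containing a generic site. So
$|X|\le Cn/L^{\kappa+1}$ outside a negligible event.

On the other hand, given the words, a cycle of length at most
$1/\lambda$ has no pins at stage $n$ with probability at least $1/4$.
Suppose that more than $n/L^\kappa$ sites lie on such cycles. Then the
conditional expectation of $|X|$ is at least $n/(4L^\kappa)$, so
$|X|>Cn/L^{\kappa+1}$ with conditional probability at least $1/n$. Hence
this supposition is itself a negligible event.

We have proved the proposition with $1/\lambda=n/L^C$. This is stronger
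than its statement, in which $1/\lambda$ need only be a scale, and it is
this form that gives Theorem~\ref{th:main} by the counting argument of
Section~\ref{sec:words}.
\end{proof}

\section{Some open questions}

Theorem~\ref{th:main} determines the length of a typical cycle up to a
power of $\log n$. We expect that this factor can be removed, so that
for every $\epsilon>0$ all but $\epsilon n$ points lie, with probability
at least $1-\epsilon$, on cycles of length at least $c(\epsilon)n$. Our
proof does not give this, because Lemmas~\ref{lem:clean}
and~\ref{lem:cheeger} lose powers of $\log n$. It also remains to decide
whether the cycle lengths, divided by $n$, have a limit law, and to
identify it.

\end{document}
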